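\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{lbt}{The Lower Bound Theorem}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\Stress}{{\mathcal S}}

\title{A short proof of the lower bound theorem for centrally symmetric simplicial polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klee, Nevo, Novik, and Zheng proved that a centrally symmetric simplicial $d$-polytope with $d\geq 4$ attains Stanley's bound $g_2\geq \binom{d}{2}-d$ exactly when it is a symmetrically stacked cross-polytope. We give a short proof that treats all $d\geq 4$ at once. Equality in the bound yields a family of commuting linear operators, and a common eigenvector of these operators locates a missing facet.
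\end{abstract}

\section{Introduction}

For a simplicial $d$-polytope with $f_0$ vertices and $f_1$ edges, set $g_2:=f_1-df_0+\binom{d+1}{2}$. This note concerns the {\em centrally symmetric} ({\em cs}) simplicial polytopes whose $g_2$ is as small as possible. Without symmetry, the minimizers are described by a classical theorem.

\begin{lbt}
For $d\geq 4$, every simplicial $d$-polytope has $g_2\geq 0$, and those with $g_2=0$ are precisely the stacked polytopes.
\end{lbt}

Here {\em stacking} means gluing a shallow simplex onto a facet, and a {\em stacked} polytope is one built from a simplex by such steps. The inequality is due to Barnette \cite{Barnette}; for the equality case see Billera and Lee \cite{Billera-Lee} and Kalai \cite{Kalai}.

For cs simplicial $d$-polytopes, Stanley \cite{Stanley-cs} used the hard Lefschetz theorem to raise the bound to $g_2\geq\binom{d}{2}-d$. The cross-polytope $\C^*_d$ attains this value. A stacking adds one vertex and $d$ edges, so the value is preserved by {\em symmetric stacking}, that is, by repeatedly stacking on two antipodal facets at once. Klee, Nevo, Novik, and Zheng showed that there are no other minimizers.

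\begin{theorem}[{\cite[Thm.~1.1]{KNNZ}}] \label{main-thm}
For $d\geq 4$, a cs simplicial $d$-polytope has $g_2=\binom{d}{2}-d$ if and only if it arises from $\C^*_d$ by symmetric stacking.
\end{theorem}

The proof in \cite{KNNZ} is based on the rigidity of frameworks. It analyzes missing faces and antipodal pairs in links, establishes the rigidity of an auxiliary sphere produced by an operation of Swartz, and settles $d=4$ separately using Zheng's classification of manifolds with $g_2\leq 2$ \cite{Zheng}. Cruickshank, Jackson, and Tanigawa \cite{CJT} later extended Stanley's inequality to pseudomanifolds, and Shi and Wang \cite{Shi-Wang} have recently extended Theorem~\ref{main-thm} to normal pseudomanifolds. The latter proof relies on the rigidity theorem of \cite{CJT}, and again goes through links and Swartz's operation.

Our purpose is to prove the ``only if'' part of Theorem~\ref{main-thm} by a short piece of linear algebra. The argument involves no links, no surgery, no general position assumption, and no distinction between dimensions. In place of rigidity theory it uses the tool behind Stanley's inequality, the hard Lefschetz theorem, and only in degree one. When $g_2=\binom{d}{2}-d$, this theorem identifies the spaces of odd stresses of degrees $1,\ldots,d-1$ with one another. Each antipodal pair of vertices then acts on this common space, and the actions commute. From a common eigenvector we read off a linearly dependent clique in the graph of the polytope, and inside this clique a missing facet.

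Several ingredients are borrowed. The count in Section~\ref{sec:cs} is Stanley's \cite{Stanley-cs}, and the cutting argument in Section~\ref{sec:main} is that of \cite[Lemma~4.2]{KNNZ}. The three lemmas of Section~\ref{sec:clique} adapt Theorem~3.5 of Novik and Zheng \cite{Novik-Zheng} and its proof. All of these are proved below. Comparing a polytope with the clique complex of its graph is an idea from the non-cs theory \cite{Kalai, Murai-Nevo, Adiprasito}. The new step is the eigenvector argument of Section~\ref{sec:eigen}. It is modeled on the classical method of solving polynomial systems by means of commuting multiplication operators \cite[Ch.~2, \S 4]{CLO}.

Section~\ref{sec:prelim} collects the background, and Section~\ref{sec:cs} translates equality in Stanley's bound into the language of stresses. In Section~\ref{sec:main} we formulate the key statement, Theorem~\ref{key-thm}, and deduce Theorem~\ref{main-thm} from it. Theorem~\ref{key-thm} is proved in Sections~\ref{sec:clique} and~\ref{sec:eigen}. Section~\ref{sec:remarks} contains two closing remarks.

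\section{Preliminaries} \label{sec:prelim}

\subsection{Polytopes and missing facets}

Let $P\subset\R^d$, $d\geq 4$, be a simplicial $d$-polytope with the origin in its interior. We write $V\subset\R^d$ for its vertex set and $\Delta$ for its boundary complex, whose faces are regarded as subsets of $V$. Each face of $\Delta$ is linearly independent. A {\em clique} is a set of pairwise adjacent vertices; no vertex is adjacent to itself. The cliques form a simplicial complex $\Gamma\supseteq\Delta$, the {\em clique complex}, which has the same graph as $\Delta$.

A {\em missing face} is a minimal subset of $V$ that is not in $\Delta$, and a {\em missing facet} is a missing face of size $d$. If $\tau$ is a missing facet, then $\conv(\tau)$ is a $(d-1)$-simplex whose relative boundary lies in the boundary of $P$ and whose relative interior lies in the interior of $P$. The hyperplane through $\tau$ therefore meets $P$ exactly in $\conv(\tau)$. It cuts $P$ into two simplicial $d$-polytopes whose proper faces, apart from their common facet $\tau$, are the proper faces of $P$.

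The polytope $P$ is cs if $P=-P$. In this case $v$ and $-v$ are never adjacent, so no face of $\Gamma$ contains an antipodal pair. Also $f_0\geq 2d$, with equality exactly when $V=\{\pm p_1,\ldots,\pm p_d\}$ for a basis $p_1,\ldots,p_d$ of $\R^d$. Any such polytope is called a {\em cross-polytope} and denoted $\C^*_d$.

\subsection{Linear stresses and the Lefschetz property}

Let $K$ be $\Delta$ or $\Gamma$, and let $k\geq 1$. A (linear) {\em $k$-stress} on $K$ is a function $F:V^k\to\CC$ that is invariant under permutations of its arguments and satisfies
\begin{enumerate}
\item $F(v_1,\ldots,v_k)=0$ whenever $\{v_1,\ldots,v_k\}\notin K$;
\item $\sum_{v\in V}F(v,v_2,\ldots,v_k)\,v=0$ for all $v_2,\ldots,v_k\in V$.
\end{enumerate}
Repeated arguments are allowed. This is Lee's notion \cite{Lee}, written in coordinates and with complex scalars. We denote the space of $k$-stresses by $\Stress_k(K)$, and omit $K$ when $k\leq 2$, since $\Delta$ and $\Gamma$ then give the same space. The elements of $\Stress_1$ are the linear {\em dependences} among the vertices. For a function $\gamma$ on $V$, we let $\supp\gamma$ be the set on which it is nonzero.

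Fixing some of the arguments of a stress produces a stress of lower degree. In particular, for $k\geq 2$ there is a linear map
\[
D:\Stress_k(K)\to\Stress_{k-1}(K),\qquad DF:=\sum_{v\in V}F(v,\cdot,\ldots,\cdot).
\]

Let $\CC[\Delta]$ be the face ring of $\Delta$, the quotient of $\CC[x_v : v\in V]$ by the monomials whose supports are not faces. For $1\leq i\leq d$ put $\theta_i:=\sum_{v}\langle v,e_i\rangle x_v$, and let $A:=\CC[\Delta]/(\theta_1,\ldots,\theta_d)$. The two conditions above say precisely that $x_{v_1}\cdots x_{v_k}\mapsto F(v_1,\ldots,v_k)$ is a well-defined linear functional on the graded piece $A_k$. Thus $\Stress_k(\Delta)$ is the dual space of $A_k$, and $D$ is dual to multiplication by $\ell:=\sum_v x_v$. We use the following standard facts, in which $(h_0,\ldots,h_d)$ is the $h$-vector of $\Delta$; recall that $h_1=f_0-d$ and $h_2-h_1=g_2$.

\begin{theorem} \label{thm:lefschetz}
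Let $P$ be a simplicial $d$-polytope with the origin in its interior.
\begin{enumerate}
\item The forms $\theta_1,\ldots,\theta_d$ are a regular sequence on $\CC[\Delta]$, and $\dim A_k=h_k$.
\item Multiplication by $\ell^{d-2}$ is a bijection $A_1\to A_{d-1}$. Equivalently, the map $D^{d-2}:\Stress_{d-1}(\Delta)\to\Stress_1$ is a bijection.
\end{enumerate}
\end{theorem}

Part 1 is the Cohen--Macaulay property of spheres \cite[Ch.~II]{Stanley-book}. Part 2 is the degree one case of the hard Lefschetz theorem for polytopes \cite{Stanley-g, McMullen}. This case is much older and more elementary than the general one. It says that the Hessian of the volume of the polar of $P$, as a function of the support numbers, has only the translations in its kernel. In that form it is a step in Alexandrov's proof of the Alexandrov--Fenchel inequality; see \cite[\S 7.3]{Schneider}.

\section{Stresses on centrally symmetric polytopes} \label{sec:cs}

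Assume now that $P$ is cs. Call a function $F$ on $V^k$ {\em even} if it is unchanged when all of its arguments are negated simultaneously, and {\em odd} if it changes sign. Let $\Stress_k^-(K)$ be the space of odd $k$-stresses on $K$. Every stress is the sum of an even stress and an odd stress, and $D$ preserves parity. Hence Theorem~\ref{thm:lefschetz}(2) shows that
\begin{equation} \label{eq:onto}
D^{k-1}:\Stress^-_k(\Delta)\to\Stress^-_1 \quad\text{is surjective for } 1\leq k\leq d-1.
\end{equation}

\begin{lemma}[Stanley] \label{lem:stanley}
For $1\leq k\leq d$, we have $\dim\Stress_k^-(\Delta)=\frac12\left(h_k-\binom{d}{k}\right)$.
\end{lemma}

\begin{proof}
The involution $x_v\mapsto x_{-v}$ permutes the monomial basis of $\CC[\Delta]$ and fixes only the monomial $1$. So the generating function of its traces on the graded pieces of $\CC[\Delta]$ equals $1$. The involution negates each $\theta_i$, and the $\theta_i$ form a regular sequence. Factoring them out one at a time therefore multiplies this generating function by $1+t$ at each step. Thus the trace on the $h_k$-dimensional space $A_k$ is $\binom{d}{k}$, which gives the stated dimension of the $(-1)$-eigenspace.
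\end{proof}

In particular, $\dim\Stress^-_1=\frac12 f_0-d$ and $\dim\Stress_2^--\dim\Stress_1^-=\frac12\left(g_2-\binom{d}{2}+d\right)$. Together with \eqref{eq:onto}, this yields the following.

\begin{corollary} \label{cor:equality}
We have $g_2(P)\geq\binom{d}{2}-d$, and if equality holds, then $D:\Stress_2^-\to\Stress_1^-$ is injective. Moreover, $\Stress_1^-\neq 0$ unless $P$ is a cross-polytope.
\end{corollary}

\section{Proof of the main result} \label{sec:main}

Theorem~\ref{main-thm} rests on the next statement, whose proof occupies Sections~\ref{sec:clique} and~\ref{sec:eigen}.

\begin{theorem} \label{key-thm}
Suppose that $d\geq 4$ and that $P$ is a cs simplicial $d$-polytope, other than a cross-polytope, with $g_2(P)=\binom{d}{2}-d$. Then $P$ has a missing facet.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
The ``if'' part was observed in the introduction. For the converse, let $g_2(P)=\binom{d}{2}-d$ and induct on $f_0(P)$. We may assume that $P$ is not a cross-polytope, so that it has a missing facet $\tau$.

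The hyperplane through $\tau$ avoids the origin, because its intersection with $P$ is a $(d-1)$-simplex, which is not cs. So the hyperplanes through $\tau$ and $-\tau$ are parallel and distinct. They cut $P$ into three simplicial $d$-polytopes: a cap $Q$ with facet $\tau$, the opposite cap $-Q$, and a cs polytope $P'$ between them. Choose $\tau$ so that $Q$ has as few vertices as possible. Then $Q$ has no missing facet, since a missing facet of $Q$ would be a missing facet of $P$ with a smaller cap.

Counting vertices and edges gives
\[
\binom{d}{2}-d=g_2(P)=g_2(P')+2g_2(Q).
\]
By Corollary~\ref{cor:equality} and the Lower Bound Theorem, $g_2(P')=\binom{d}{2}-d$ and $Q$ is stacked. Having no missing facet, $Q$ is a simplex. Thus $P$ arises from $P'$ by stacking on $\tau$ and $-\tau$, and the inductive hypothesis applies to $P'$.
\end{proof}

\section{Passing to the clique complex} \label{sec:clique}

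In this section and the next, $P$ satisfies the hypotheses of Theorem~\ref{key-thm}. We show here that the injectivity of $D$ on $\Stress_2^-$ propagates to all higher degrees, even on the larger complex $\Gamma$.

\begin{lemma} \label{lem:one-pair}
Let $\gamma$ be a nonzero odd dependence. If each of the vertices $u$ and $w$ is adjacent to all of $\supp\gamma$, then $w=\pm u$.
\end{lemma}

\begin{proof}
Suppose that $w\neq\pm u$. Let $y:V\to\CC$ equal $1$ at $\pm u$, equal $-1$ at $\pm w$, and vanish elsewhere. Like every even function on $V$, it is a dependence. Since $\supp\gamma=-\supp\gamma$, all four vertices $\pm u,\pm w$ are adjacent to all of $\supp\gamma$, and in particular lie outside it. Hence
\[
M(s,t):=y(s)\gamma(t)+\gamma(s)y(t)
\]
is a nonzero element of $\Stress_2^-$. The values of $y$ sum to zero, and so do those of $\gamma$. Thus $DM=0$, contrary to Corollary~\ref{cor:equality}.
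\end{proof}

For a vertex $u$ and a stress $F$ of degree at least two, put
\[
D_uF:=F(u,\cdot,\ldots,\cdot)+F(-u,\cdot,\ldots,\cdot).
\]
The maps $D_u=D_{-u}$ send odd stresses to odd stresses, and they commute with each other and with $D$.

\begin{lemma} \label{lem:vanishing}
If $F\in\Stress_3^-(\Gamma)$ and $D_uF=D_wF=0$, then $F(u,w,\cdot)=0$.
\end{lemma}

\begin{proof}
By assumption, the dependence $\gamma:=F(u,w,\cdot)$ changes sign when either $u$ or $w$ is negated. Therefore $\gamma(-t)=-F(-u,-w,t)=-\gamma(t)$, so $\gamma$ is odd. Moreover, if $\gamma(t)\neq 0$, then $\{\varepsilon u,\varepsilon' w,t\}$ is a clique for all signs $\varepsilon,\varepsilon'$. No clique contains an antipodal pair, so $u,w,t$ belong to three different antipodal pairs, and $t$ is adjacent to both $u$ and $w$. By Lemma~\ref{lem:one-pair}, this forces $\gamma=0$.
\end{proof}

\begin{lemma} \label{lem:injective}
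The map $D$ is injective on $\Stress_k^-(\Gamma)$ for every $k\geq 2$.
\end{lemma}

\begin{proof}
The case $k=2$ is Corollary~\ref{cor:equality}. Let $k\geq 3$, and let $F\in\Stress_k^-(\Gamma)$ satisfy $DF=0$. For every vertex $u$ we have $DD_uF=D_uDF=0$, so $D_uF=0$ by induction on $k$. In other words, negating any single argument changes the sign of $F$. Fixing all but three arguments of $F$ therefore gives an odd $3$-stress on $\Gamma$ that is annihilated by every $D_u$. Such a stress is zero by Lemma~\ref{lem:vanishing}, and so $F=0$.
\end{proof}

\begin{corollary} \label{cor:bijective}
For $2\leq k\leq d-1$, we have $\Stress_k^-(\Gamma)=\Stress_k^-(\Delta)$, and the map $D:\Stress_k^-(\Gamma)\to\Stress_{k-1}^-(\Gamma)$ is bijective.
\end{corollary}

\begin{proof}
For $1\leq k\leq d-1$, the map $D^{k-1}:\Stress_k^-(\Gamma)\to\Stress_1^-$ is injective by Lemma~\ref{lem:injective}, while its restriction to $\Stress_k^-(\Delta)$ is already surjective by \eqref{eq:onto}. Both claims follow.
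\end{proof}

\section{Completing the proof of Theorem \ref{key-thm}} \label{sec:eigen}

Since $d\geq 4$, Corollary~\ref{cor:bijective} provides bijections
\[
\Stress_3^-(\Gamma)\xrightarrow{\ D\ }\Stress_2^-\xrightarrow{\ D\ }\Stress_1^-.
\]
These spaces are nonzero because $P$ is not a cross-polytope.

\begin{lemma} \label{lem:eigenvector}
There are a nonzero stress $F\in\Stress_3^-(\Gamma)$ and an even function $\chi:V\to\CC$ such that $D_uF=\chi(u)\,DF$ for all $u\in V$.
\end{lemma}

\begin{proof}
Define operators $T_u=T_{-u}$ on $\Stress_3^-(\Gamma)$ by $DT_u=D_u$. Then
\[
D^2T_uT_w=DD_uT_w=D_uDT_w=D_uD_w.
\]
The right-hand side is symmetric in $u$ and $w$, and $D^2$ is injective, so the $T_u$ commute. Commuting operators on a nonzero finite-dimensional complex vector space have a common eigenvector. Let $F$ be one, and let $\chi(u)$ be the corresponding eigenvalue of $T_u$.
\end{proof}

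\begin{proposition} \label{prop:clique}
There is a nonzero dependence whose support is a clique.
\end{proposition}

\begin{proof}
Take $F$ and $\chi$ from Lemma~\ref{lem:eigenvector}, and set $M:=DF$ and $\alpha:=DM$. Both are odd and nonzero. Applying $D$ to $D_uF=\chi(u)M$ gives $M(u,v)+M(-u,v)=\chi(u)\alpha(v)$ for all $u,v\in V$. Exchanging $u$ and $v$ gives $M(u,v)+M(u,-v)=\alpha(u)\chi(v)$. As $M(u,-v)=-M(-u,v)$, the sum of these two identities is
\begin{equation} \label{eq:product}
2M(u,v)=\chi(u)\alpha(v)+\alpha(u)\chi(v).
\end{equation}
In particular, the set $X:=\supp\chi$, which satisfies $X=-X$, is nonempty.

\smallskip
{\em Step 1: $X=\sigma\cup-\sigma$ for some clique $\sigma$.}
Consider the odd function $r:=\alpha/\chi$ on $X$. If $r(u)=0$, then $u\notin\supp\alpha$, and \eqref{eq:product} shows that $u$ is adjacent to all of $\supp\alpha$. By Lemma~\ref{lem:one-pair}, $r$ vanishes on at most one antipodal pair. Order $\CC=\R^2$ lexicographically, and form $\sigma$ by choosing from each antipodal pair in $X$ one vertex $v$ with $r(v)\geq 0$. For distinct $u,v\in\sigma$ we then have $r(u)+r(v)>0$, and so
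\[
2M(u,v)=\chi(u)\chi(v)\bigl(r(u)+r(v)\bigr)\neq 0.
\]
Hence $u$ and $v$ are adjacent.

\smallskip
{\em Step 2: some dependence $\beta$ with $\supp\beta\subseteq X$ is not even.}
If $\supp\alpha\subseteq X$, take $\beta:=\alpha$. Otherwise choose $w\in\supp\alpha\setminus X$ and $v\in X$, and take $\beta:=F(w,v,\cdot)$. For $t\notin X$ we have $D_wF=D_tF=0$, so $\beta(t)=F(w,t,v)=0$ by Lemma~\ref{lem:vanishing}. Furthermore, $\beta(-v)=0$ because $v$ and $-v$ are not adjacent, whereas by \eqref{eq:product},
\[
\beta(v)=\beta(v)+\beta(-v)=(D_vF)(w,v)=\chi(v)M(w,v)=\tfrac12\chi(v)^2\alpha(w)\neq 0.
\]

Combining the two steps, we obtain the nontrivial dependence
\[
\sum_{v\in\sigma}\bigl(\beta(v)-\beta(-v)\bigr)\,v=\sum_{v\in X}\beta(v)\,v=0
\]
among the vertices of the clique $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key-thm}]
Let $\lambda$ be a nonzero dependence whose support $\rho$ is a clique. Then $-\rho$ is a clique disjoint from $\rho$. Hence
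\[
(v_1,\ldots,v_{d-1})\mapsto\prod_{i=1}^{d-1}\lambda(v_i)-\prod_{i=1}^{d-1}\lambda(-v_i)
\]
is an odd $(d-1)$-stress on $\Gamma$ that is nonzero at every point of $\rho^{d-1}$. By Corollary~\ref{cor:bijective}, it is a stress on $\Delta$. So every subset of $\rho$ with at most $d-1$ elements is a face of $\Delta$.

The set $\rho$ itself is linearly dependent, and hence is not a face. It therefore contains a missing face, necessarily of size $d$ or $d+1$. If the size were $d+1$, then the $(d-1)$-sphere $\Delta$ would contain, and so coincide with, the boundary of a $d$-simplex. This is impossible since $f_0\geq 2d$. Thus $P$ has a missing facet.
\end{proof}

\section{Concluding remarks and open problems} \label{sec:remarks}

\subsection{The classical Lower Bound Theorem}

In Section~\ref{sec:main} we quoted the Lower Bound Theorem to know that $g_2(Q)\geq 0$, and that in the case of equality $Q$ is a simplex or has a missing facet. An easier version of our argument proves both facts, so Theorem~\ref{thm:lefschetz} is the only outside result that is really needed.

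Place the origin in the interior of $Q$, and let $\Delta$ and $\Gamma$ now refer to $Q$. By Theorem~\ref{thm:lefschetz}, $D:\Stress_2\to\Stress_1$ is surjective with kernel of dimension $g_2(Q)$. Suppose that this kernel is zero. Fixing $k-2$ arguments shows that $D$ is injective on $\Stress_k(\Gamma)$ for all $k\geq 2$, so Corollary~\ref{cor:bijective} holds for the full stress spaces. The proof of Lemma~\ref{lem:eigenvector}, with $F(u,\cdot,\cdot)$ in place of $D_uF$, then yields a nonzero $2$-stress of the form $M(u,v)=\chi(u)\alpha(v)$, where $\alpha=DM$. Since $M(u,v)=M(v,u)$, the function $\chi$ is a nonzero multiple of $\alpha$, and so $\supp\alpha$ is a clique. The product $\alpha(v_1)\cdots\alpha(v_{d-1})$ is therefore a stress on $\Gamma$, and hence on $\Delta$. As before, $\supp\alpha$ contains a missing face of size $d$ or $d+1$, and in the latter case $Q$ is a simplex.

\subsection{Spheres and higher $g$-numbers}

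Our proof depends on convexity through Theorem~\ref{thm:lefschetz}(2), and it does not recover the theorem of Shi and Wang \cite{Shi-Wang} on normal pseudomanifolds. On the other hand, Lemma~\ref{lem:stanley} and the theorem of Novik and Zheng \cite{Novik-Zheng} are valid in all degrees. A description of the cs polytopes with $g_r=\binom{d}{r}-\binom{d}{r-1}$, for $3\leq r\leq d/2$, is conjectured in \cite[\S 8.2]{KNNZ}. Can the simplices in the conjectured decomposition also be found from common eigenvectors of the operators $T_u$, acting on odd stresses of higher degree?

\end{document}
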